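# A linear characterization of uniform quotients of $\ell_p$-sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a Banach space $Y$ is a uniform quotient of a super-reflexive space $X$, then $Y^*$ is crudely finitely representable in $X^*$. We prove the converse when $X$ is isomorphic to $\ell_p(X)$ and $Y$ is a separable asymptotic-$\ell_p$ space with the approximation property. We also show that coarse quotients of separable super-reflexive asymptotic-$\ell_p$ spaces are asymptotic-$\ell_p$. Together these results describe, in linear terms, all uniform quotients with the approximation property of any super-reflexive $\ell_p$-sum of finite dimensional spaces in which each summand recurs infinitely often. The construction needs no unconditional structure. It shows, for instance, that every separable reflexive asymptotic-$\ell_p$ space is a uniform quotient of $(\sum\ell_1^n)_p$.

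## 1. Introduction

A mapping $f$ from a metric space $X$ onto a metric space $Y$ is a *uniform quotient mapping* if it is uniformly continuous and for every $\epsilon>0$ there is $\delta>0$ such that $f(B_\epsilon(x))\supset B_\delta(f(x))$ for all $x$. If $f$ is Lipschitz and $\delta$ can be taken proportional to $\epsilon$, it is a *Lipschitz quotient mapping*. Bates, Johnson, Lindenstrauss, Preiss and Schechtman [BJLPS] initiated the study of these mappings between Banach spaces and asked how far they can be linearized. Their Theorem 3.5 says:

*If $X$ is super-reflexive and $Y$ is a uniform quotient of $X$, then $Y^*$ is crudely finitely representable in $X^*$.*

Zhang [Zha] extended this to *coarse quotients*, for which only the large scale behavior of $f$ is prescribed.

This local condition identifies the uniform quotients of $L_p$, but in general it is not sufficient. Lima and Randrianarivony [LR] used property $(\beta)$ to show that $\ell_r$ is not a uniform quotient of $\ell_p$ when $1<p<r<\infty$. Further obstructions of an asymptotic nature were found in [DKLR] and [Zha].

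In the other direction, uniform quotients need not be linear quotients. Among super-reflexive spaces the standard examples come from uniform homeomorphisms. The convexified Tsirelson space $\mathcal T^2$ is uniformly homeomorphic to $\mathcal T^2\oplus\ell_2$ [JLS], and this was used in [BJLPS, Corollary 3.9] to identify its uniform quotients. A twisted version of this example is treated in [Sua]. Kalton [Kal] showed that suitable Tsirelson sums of finite dimensional spaces are uniformly homeomorphic to the corresponding $\ell_p$-sums. These constructions use Mazur-type mappings, and so depend on a lattice structure or an interpolation scale. Outside the reflexive setting linearization fails completely: a space containing $\ell_1$ has every separable Banach space as a Lipschitz quotient [JLPS].

Our purpose is to give conditions which are both necessary and sufficient. The relevant notion is that of an *asymptotic-$\ell_p$ space* (Definition 2.1). Examples include the $\ell_p$-sums of finite dimensional spaces, the convexified Tsirelson spaces, and some hereditarily indecomposable spaces.

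The first main result, Theorem 4.1, is a converse to the theorem quoted above:

*Let $X$ be super-reflexive and isomorphic to $\ell_p(X)$, and let $Y$ be a separable asymptotic-$\ell_p$ space with the approximation property. Then $Y$ is a uniform quotient of $X$ if and only if $Y^*$ is crudely finitely representable in $X^*$.*

The assumption on $X$ holds for $\ell_p(E)$ and $L_p(E)$ with $E$ super-reflexive, and for the Schatten class $S_p$.

The second main result, Theorem 4.2, is a classification:

*Let $X$ be a super-reflexive $\ell_p$-sum of finite dimensional spaces, each repeated infinitely often. A space $Y$ with the approximation property is a uniform quotient of $X$ if and only if it is a separable asymptotic-$\ell_p$ space and $Y^*$ is crudely finitely representable in $X^*$.*

In both theorems "uniform" can be replaced by "coarse". The linear quotients of $\ell_p$-sums are governed by weakly null trees of infinite height [OS]. Our results say that uniform quotients are governed by trees of finite height, together with the local structure.

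Section 2 contains the construction of the quotient mappings. We assemble a vector of $Y$ from many finite dimensional pieces, using weights which depend on the norms of the pieces. The formula is a relative of the one in [BJLPS, Proposition 3.11]. The difficulty is that enlarging one piece changes the weights of the others. We choose the weights so that this effect cannot cancel the gain.

In section 3 we prove that coarse quotients of separable super-reflexive asymptotic-$\ell_p$ spaces are asymptotic-$\ell_p$ (Theorem 3.1). For homeomorphisms, upper asymptotic estimates are transferred by the Gorelik principle [GKL], [CFL]. That principle fails for uniform quotient mappings [BJLPS, Proposition 4.1]. We use instead a variational argument in the spirit of [BP] and a refinement of the affine approximation theorem of [BJLPS].

Section 4 combines the two parts and records what is left open.

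All spaces are real, $1<p<\infty$, and $1/p+1/q=1$. For standard background we refer to [LT].

## 2. Mappings onto asymptotic-$\ell_p$ spaces

We use the coordinate free definition of Maurey, Milman and Tomczak-Jaegermann [MMT].

**Definition 2.1.** Consider a game of $n$ rounds in a Banach space $Y$. In each round player S chooses a closed subspace of finite codimension, and then player V chooses a unit vector in it. The space $Y$ is *asymptotic-$\ell_p$* if there is a constant $K$ such that, for every $n$, player S can force the chosen vectors to be $K$-equivalent to the unit vector basis of $\ell_p^n$. Finite dimensional spaces are regarded as asymptotic-$\ell_p$.

A reflexive space is asymptotic-$\ell_p$ if and only if its dual is asymptotic-$\ell_q$ [MMT].

Given a finite dimensional decomposition (FDD) of $Y$, we write $P_j$ for its coordinate projections and put $P_I=\sum_{j\in I}P_j$. It is *bimonotone* if $\|P_I\|\le1$ for all intervals $I$. The next lemma is a standard blocking argument; compare [OSZ].

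**Lemma 2.2.** *Let $Y$ be an infinite dimensional reflexive asymptotic-$\ell_p$ space with an FDD. After renorming and blocking, the FDD is bimonotone and has the following property for some $K$. If $I_1<\dots<I_N$ is a partition of $[1,m]$ into intervals with $N\le\max I_1$, and $y^*=P^*_{[1,m]}y^*$, then*
$$K^{-1}\|y^*\|\le\Big(\sum_{i=1}^N\|P_{I_i}^*y^*\|^q\Big)^{1/q}\le K\|y^*\|. \tag{2.1}$$

*Proof.* Renorm so that the FDD is bimonotone. By reflexivity, the unit sphere of a sufficiently distant tail is as close as we please to any given finite codimensional subspace.

Apply the strategy of S to finite nets in the spheres of the initial spans. This gives a constant $K_0$ and increasing functions $\varphi_N$ such that
$$\Big\|\sum_{i\le N}y_i\Big\|\le K_0\Big(\sum_{i\le N}\|y_i\|^p\Big)^{1/p}$$
whenever the $y_i$ are finitely supported, $\min\operatorname{supp}y_1>\varphi_N(0)$, and $\min\operatorname{supp}y_{i+1}>\varphi_N(\max\operatorname{supp}y_i)$. The same holds in $Y^*$ with exponent $q$, and we may use the same $\varphi_N$.

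Choose a blocking whose endpoints satisfy $m_k>\varphi_N(m_{k-1})$ for $N\le k$. Both estimates now hold for at most $N$ successive vectors which lie beyond the $N$-th block and are separated by whole blocks. Treating $I_1$, the even intervals and the remaining odd intervals separately, we get an upper $\ell_p$ estimate in $Y$ and an upper $\ell_q$ estimate in $Y^*$ for the partition $(I_i)$. The latter is the left inequality in (2.1). The former gives the right inequality by duality. ∎

Fix such an FDD. Put $W_k=P_{[1,k]}Y$ and $Z=(\sum_k\mathbb R\oplus_1W_k)_p$, and consider the closed convex cone
$$\Gamma=\{(a_k,c_k)_k\in Z:\ \|c_k\|\le a_k\text{ for all }k\}.$$
The mapping
$$\pi\big((s_k,c_k)_k\big)=(|s_k|+\|c_k\|,\,c_k)_k \tag{2.2}$$
is a Lipschitz quotient mapping from $Z$ onto $\Gamma$. Indeed, it is $2$-Lipschitz. A point $\gamma'=(a'_k,c'_k)_k$ of $\Gamma$ has a preimage within $2\|\gamma'-\pi(z)\|$ of $z=(s_k,c_k)_k$, obtained by taking $s'_k=\pm(a'_k-\|c'_k\|)$ with the sign of $s_k$. It therefore suffices to construct mappings on $\Gamma$.

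The main step is the following. Its point is that $C$ does not depend on $R$.

**Proposition 2.3.** *There is $C\ge1$ such that for every $R\ge1$ there is a $C$-Lipschitz mapping $\Phi_R:\Gamma\cap B_R(0)\to Y$ with $\Phi_R(0)=0$ and with the following property. If $\gamma\in\Gamma$, $y\in Y$ and $\|\gamma\|+C(\|y\|+1)\le R$, then some $\gamma'\in\Gamma$ satisfies*
$$\|\gamma'-\gamma\|\le C(\|y\|+1),\qquad\|\Phi_R(\gamma')-\Phi_R(\gamma)-y\|\le1 .$$

*Proof.* We use two parameters $\delta,\kappa\in(0,1/2]$, which will be fixed in Step 3 in terms of $p$ and $K$. The symbol $\lesssim$ denotes inequality up to a factor depending only on $p$ and $K$. The symbol $\lesssim_\kappa$ also allows dependence on $\kappa$.

Choose an integer $n\ge1+\log(1+R^p)/\log(1+\kappa)$. Our mapping will ignore the coordinates $k<n$, so we assume that these vanish. For $\gamma=(a_k,c_k)_k\in\Gamma\cap B_R(0)$ supported in $[n,m]$, and for $1\le j\le k\le m$, put
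$$\mu_k=a_k^p,\qquad M_j=1+\sum_{i\ge j}\mu_i,\qquad H_{jk}=\kappa M_j+\sum_{i=j}^k\mu_i,\qquad\omega_{jk}=H_{jk}^{-(1-\delta)/q}M_j^{-\delta/q}.$$
Define
$$\Phi(\gamma)=\sum_k a_k^{p-1}\sum_{j\le k}\omega_{jk}P_jc_k. \tag{2.3}$$
This does not depend on the choice of $m$.

**Step 1: Preliminary estimates.** Fix $\gamma$. Partition $[1,m]$ into intervals $J$ from left to right, making each as long as possible subject to $M_{\max J}\ge M_{\min J}/(1+\kappa)$. Since $1\le M_j\le1+R^p$, there are at most $n$ intervals. Since $M_1=\dots=M_n$, the first one contains $[1,n]$. So (2.1) applies to this partition.

Write $M_J=M_{\min J}$, $H_{Jk}=H_{\min J,k}$ and $J_k=J\cap[1,k]$. For $j\in J_k$ we have
$$\tfrac12M_J\le M_j\le M_J,\qquad\tfrac13H_{Jk}\le H_{jk}\le H_{Jk},\qquad\kappa M_J\le H_{Jk}\le2M_J. \tag{2.4}$$
The lower bound for $H_{jk}$ follows from
$$H_{Jk}-H_{jk}=(1+\kappa)(M_J-M_j)\le2\kappa M_j\le2H_{jk}.$$
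Note that $M_j$, $H_{jk}$ and $\omega_{jk}$ are monotone in $j$.

For a scalar sequence $(u_j)$ on an interval $I$, let $|u|_I$ be the sum of $\max|u_j|$ and the total variation of $u$. This norm is submultiplicative. It is at most $2\max u_j$ when $u$ is monotone and nonnegative. Summation by parts and bimonotonicity give
$$\Big\|\sum_{j\in I}u_jP_j^*y^*\Big\|\le|u|_I\,\|P_I^*y^*\|.$$

Fix $y^*=P^*_{[1,m]}y^*$. Put $\nu_J=\|P_J^*y^*\|^q$ and $\nu=\sum_J\nu_J$. By (2.1), $\nu^{1/q}$ is $K$-equivalent to $\|y^*\|$, and
$$\Big\|\sum_{j\le k}u_jP_j^*y^*\Big\|^q\lesssim\sum_{J:\ \min J\le k}|u|_{J_k}^q\,\nu_J. \tag{2.5}$$
Setting $\xi_k=\sum_{j\le k}\omega_{jk}P_j^*y^*$, we have
$$y^*\Phi(\gamma)=\sum_ka_k^{p-1}\xi_k(c_k).$$

Finally, for a scalar sequence $(u_k)$ define
$$u_k^\sharp=\max_{j\le k}\frac1{M_j}\sum_{i\ge j}\mu_i|u_i|.$$
Give the point $k$ mass $\mu_k$, and add a point of mass one, after all the others, at which $u$ vanishes. Apply Doob's maximal inequality to the filtration whose $j$-th $\sigma$-field is generated by the points $i<j$. This gives
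$$\sum_k\mu_k(u_k^\sharp)^p\le q^p\sum_k\mu_k|u_k|^p. \tag{2.6}$$

**Step 2: The Lipschitz estimate.** Suppose that $a_k>0$ for $n\le k\le m$. We differentiate in a direction $\dot\gamma=(\dot a_k,\dot c_k)_k$ supported in $[n,m]$. With $u_k=\dot a_k/a_k$,
$$\dot M_j=p\sum_{i\ge j}\mu_iu_i,\qquad\dot H_{jk}=\kappa\dot M_j+p\sum_{i=j}^k\mu_iu_i,$$
and
$$\dot\omega_{jk}=-\frac{\omega_{jk}}q\Big((1-\delta)\frac{\dot H_{jk}}{H_{jk}}+\delta\frac{\dot M_j}{M_j}\Big). \tag{2.7}$$
As sequences in $j$, these satisfy $|\dot M|_{J_k}+|\dot H|_{J_k}\lesssim M_Ju_k^\sharp$. By (2.4) it follows that
$$|\omega|_{J_k}\lesssim_\kappa M_J^{-1/q},\qquad|\dot\omega|_{J_k}\lesssim_\kappa M_J^{-1/q}u_k^\sharp.$$

Put $N_k'=\sum_{J:\ \min J\le k}\nu_J/M_J$, and note that $\sum_k\mu_kN'_k\le\nu$. By (2.5) and $\|c_k\|\le a_k$, the absolute value of the derivative of $y^*\Phi$ is
$$\lesssim_\kappa\ \sum_ka_k^{p-1}(N_k')^{1/q}\big(\|\dot c_k\|+|\dot a_k|+a_ku_k^\sharp\big).$$
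Hölder's inequality and (2.6) show that this is $\lesssim\nu^{1/q}\|\dot\gamma\|$.

Integrating along segments and using continuity, we find that $\Phi$ is $L$-Lipschitz on the finitely supported points, where $L\ge1$ depends only on $p$, $K$ and $\kappa$. We extend $\Phi$ to $\Gamma\cap B_R(0)$ by continuity.

**Step 3: A direction of increase.** Suppose now that $a_m\ge1$; other $a_k$ may vanish. We construct a smooth path in $\Gamma$ which starts at $\gamma$, does not decrease any $a_k$, and satisfies
$$\|\dot\gamma\|\lesssim\nu^{1/p},\qquad\frac d{dt}y^*\Phi\gtrsim\nu\qquad\text{at }t=0. \tag{2.8}$$

Put
$$N_k=\sum_{J:\ \max J\le k}\frac{\nu_J}{M_J},\qquad\tau_k=N_k^{1/p}.$$
The sequence $(\tau_k)$ is nondecreasing. Since $M_{\max J}\ge2$,
$$\frac\nu4\le\sum_k\mu_kN_k=\sum_J\nu_J\frac{M_{\max J}-1}{M_J}\le\nu. \tag{2.9}$$
If $J\subset[1,k]$, then $P_J^*y^*=\sum_{j\in J}\omega_{jk}^{-1}P_j^*\xi_k$ and $|\omega^{-1}|_J\le2(2M_J)^{1/q}$. Hence (2.1) gives
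$$\|\xi_k\|\gtrsim N_k^{1/q}. \tag{2.10}$$

The coordinates with $a_k=0$ will stay zero, and we omit them from sums over $k$. For the others, write $c_k=a_kb_k$ and choose $e_k$ in the unit ball of $W_k$ with $\xi_k(e_k)=\|\xi_k\|$. Define
$$a_k(t)=(1+t\tau_k)a_k,\qquad b_k(t)=b_k+tp\tau_k(e_k-b_k),\qquad c_k(t)=a_k(t)b_k(t).$$
This path lies in $\Gamma$ for small $t\ge0$. Its initial speed is $\lesssim(\sum\mu_k\tau_k^p)^{1/p}\le\nu^{1/p}$.

Since $y^*\Phi=\sum_k\mu_k\xi_k(b_k)$, at $t=0$ we have
$$\frac d{dt}y^*\Phi=\sum_k\mu_k\big(p\tau_k\|\xi_k\|+\dot\xi_k(b_k)\big)\ge\sum_k\mu_k\big(p\tau_k\|\xi_k\|-\|\dot\xi_k\|\big). \tag{2.11}$$

To estimate $\dot\xi_k$, introduce
$$A_{jk}=\frac{\sum_{i=j}^k\mu_i\tau_i}{\sum_{i=j}^k\mu_i},\qquad\bar\tau_j=\frac1{M_j}\sum_{i\ge j}\mu_i\tau_i,\qquad\theta_{jk}=\frac{\kappa M_j}{H_{jk}}.$$
Then $\dot M_j/M_j=p\bar\tau_j$ and $\dot H_{jk}/H_{jk}=p\big((1-\theta_{jk})A_{jk}+\theta_{jk}\bar\tau_j\big)$. So (2.7) becomes
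$$\dot\omega_{jk}=-(p-1)\,\omega_{jk}\big((1-\delta)A_{jk}+E_{jk}\big),\qquad E_{jk}=(1-\delta)\theta_{jk}(\bar\tau_j-A_{jk})+\delta\bar\tau_j .$$

Because $\tau$ is nondecreasing, $A_{jk}$ is nonnegative and nondecreasing in $j$, with $A_{kk}=\tau_k$. Summation by parts and bimonotonicity therefore give
$$\Big\|\sum_{j\le k}A_{jk}P_j^*\xi_k\Big\|\le\tau_k\|\xi_k\|.$$
It is essential that the constant here is one. With $\zeta_k=\sum_{j\le k}\omega_{jk}E_{jk}P_j^*y^*$, inequality (2.11) now yields
$$\frac d{dt}y^*\Phi\ge\sum_k\mu_k\tau_k\|\xi_k\|-(p-1)\sum_k\mu_k\|\zeta_k\|. \tag{2.12}$$
The first sum is $\gtrsim\nu$ by (2.9) and (2.10). We show that the second is small.

The sequence $\theta_{jk}$ is monotone in $j$, since $\kappa/\theta_{jk}=1+\kappa-M_{k+1}/M_j$. Also $|A|_{J_k}\le2\tau_k$ and $|\bar\tau|_{J_k}\le8\tau_k^\sharp$. By (2.4),
$$|\omega E|_{J_k}\lesssim(\tau_k+\tau_k^\sharp)\,D_{Jk},\qquad\text{where}\quad D_{Jk}=H_{Jk}^{-(1-\delta)/q}M_J^{-\delta/q}\Big(\delta+\frac{\kappa M_J}{H_{Jk}}\Big).$$
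As $k$ runs from $\min J$ to $m$, the numbers $H_{Jk}$ increase from the initial value $\kappa M_J$ by the steps $\mu_k$, and they stay below $2M_J$. Comparison with the integral of a decreasing function gives
$$\sum_{k\ge\min J}\mu_kD_{Jk}^q\lesssim M_J^{-\delta}\int_{\kappa M_J}^{2M_J}h^{\delta-1}\Big(\delta^q+\Big(\frac{\kappa M_J}h\Big)^q\Big)\,dh\lesssim\delta^{q-1}+\kappa^\delta .$$
By (2.5), Hölder's inequality, (2.6) and (2.9),
$$\sum_k\mu_k\|\zeta_k\|\lesssim\Big(\sum_k\mu_k(\tau_k+\tau_k^\sharp)^p\Big)^{1/p}\Big(\sum_J\nu_J\sum_{k\ge\min J}\mu_kD_{Jk}^q\Big)^{1/q}\lesssim(\delta^{q-1}+\kappa^\delta)^{1/q}\,\nu .$$

None of the implied constants in this step depends on $\delta$ or $\kappa$. Fix first $\delta$ and then $\kappa$ so small that the second term in (2.12) is at most half the first. This proves (2.8). In particular, there is $c>0$, depending only on $p$ and $K$, such that
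$$\frac d{dt}y^*\Phi>c\,\|\dot\gamma\|\qquad\text{whenever }\|y^*\|\ge1. \tag{2.13}$$

**Step 4: Solving the equation.** Let $\gamma$ and $y$ be as in the statement. Choose a finite truncation $\gamma_0$ of $\gamma$ with $\|\gamma-\gamma_0\|\le1/(2L)$, and a finitely supported $y_0$ with $\|y-y_0\|\le1/2$. Take $m\ge n$ beyond both supports. Let $\gamma_1$ be $\gamma_0$ with its $m$-th coordinate replaced by $(1,0)$, and put $w=\Phi(\gamma_0)+y_0\in W_m$.

Choose a smooth norm $|\cdot|$ on $W_m$ with $\|\cdot\|\le|\cdot|\le2\|\cdot\|$. Let $\gamma'$ minimize
$$|w-\Phi(\gamma')|+c\,\|\gamma'-\gamma_1\|$$
over the compact set of points of $\Gamma\cap B_R(0)$ which are supported in $[n,m]$ and have $a'_m\ge1$. Comparison with $\gamma_1$ gives $c\|\gamma'-\gamma_1\|\le2(\|y\|+1+L)$. If $C$ is large enough in terms of $c$ and $L$, it follows that $\|\gamma'-\gamma\|<C(\|y\|+1)$. In particular $\|\gamma'\|<R$.

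Suppose that $\Phi(\gamma')\ne w$. Let $y^*$ be the derivative of $|\cdot|$ at $w-\Phi(\gamma')$, extended to $Y$ by composing with $P_{[1,m]}$. Then $\|y^*\|\ge1$. By (2.13), the path of Step 3 starting at $\gamma'$ strictly decreases the function being minimized, which is impossible. Thus $\Phi(\gamma')=w$, and $\|\Phi(\gamma')-\Phi(\gamma)-y\|\le1$. ∎

It remains to remove the restriction to a ball and the error at small distances.

**Theorem 2.4.** *Let $Y$ be a reflexive asymptotic-$\ell_p$ space with an FDD, and let $W_k$ be the span of its first $k$ terms. Then there is a uniform quotient mapping, which is moreover Lipschitz, from $\ell_p\big((\sum_kW_k)_p\big)$ onto $Y$.*

*Proof.* We may assume that $Y$ is infinite dimensional and that the FDD is as in Lemma 2.2. The space $\ell_p(\ell_p(Z))$ is a linear quotient of $\ell_p((\sum W_k)_p)$. Applying (2.2) coordinatewise, we see that it is enough to construct the mapping on the cone $\ell_p(\ell_p(\Gamma))$.

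Put $D=9C$ and $\eta=1/(2CD^2)$. For $l\ge0$ and $r\ge0$, let
$$\lambda_l(r)=\big(1-|\eta\log(1+r)-l|\big)^+,\qquad R_l=e^{(l+1)/\eta}+D.$$
The $\lambda_l$ sum to one, at most two of them are nonzero at any point, and $\sum_l|\lambda_l'(r)|\le2\eta/(1+r)$ almost everywhere. For $x=(\gamma_l)_{l\ge0}\in\ell_p(\Gamma)$, set
$$f(x)=\sum_l\lambda_l(\|x\|)\,\Phi_{R_l}(\gamma_l).$$
Since $\|\Phi_{R_l}(\gamma_l)\|\le C\|x\|$, the mapping $f$ is $3C$-Lipschitz, and $f(0)=0$.

Let $\|y\|\le4$, and choose $l$ with $\lambda=\lambda_l(\|x\|)\ge1/2$. Apply Proposition 2.3 to $\gamma_l$ and $y/\lambda$, and let $x'$ be $x$ with $\gamma_l$ replaced by the resulting point. Then $\|x'-x\|\le D$. With $r=\min(\|x\|,\|x'\|)$, the change in the coefficients $\lambda_i$ contributes to $f(x')-f(x)$ a vector of norm at most
$$\frac{2\eta D}{1+r}\,C(r+D)\le2\eta CD^2=1.$$
Hence $\|f(x')-f(x)-y\|\le2$. Using this at most three times, we obtain:

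$(*)$ *For every $x$ and every $\|y\|\le8$ there is $x'$ with $\|x'-x\|\le3D$ and $\|f(x')-f(x)-y\|\le2$.*

Now define, on $\ell_p(\ell_p(\Gamma))$,
$$g(x_0,x_1,\dots)=\sum_{i\ge0}4^{-i}f(2^ix_i).$$
This mapping is $6C$-Lipschitz. By $(*)$, a change of at most $3D2^{-i}$ in $x_i$ reduces any error of norm at most $8\cdot4^{-i}$ to one of norm at most $8\cdot4^{-i-1}$. Correcting successively in the coordinates $i,i+1,\dots$ and passing to the limit gives
$$g\big(B_{6D2^{-i}}(x)\big)\supset B_{8\cdot4^{-i}}(g(x))$$
for all $x$ and $i$. Repeated use of this inclusion shows that $g$ is onto. Thus $g$ is a uniform quotient mapping. ∎

To pass from an FDD to the approximation property we use a device which goes back to Johnson [Joh1]. We include the proof because we need to control the duals of the added spaces.

**Lemma 2.5.** *Let $Y$ be a separable reflexive space with the approximation property. Then there are finite dimensional spaces $G_n$, with each $G_n^*$ isometric to a subspace of $Y^*$, such that $Y\oplus(\sum G_n)_p$ has an FDD.*

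*Proof.* By Grothendieck's theorem, $Y$ has the metric approximation property. By [CK] there are then uniformly bounded finite rank operators $S_n$, tending strongly to the identity, with $S_nS_m=S_mS_n=S_n$ for $n<m$.

Let $Q_n$ be the quotient map from $Y$ onto $G_n=Y/\ker(S_n-S_n^2)$. For $y\in Y$ and $(g_i)\in(\sum G_i)_p$, write $g_n=Q_nu$ and put $v=y+(I-S_n)u$. Define
$$\Pi_n\big(y,(g_i)\big)=\big(S_nv,\ (g_1,\dots,g_{n-1},Q_nv,0,\dots)\big).$$
This does not depend on $u$, and the $\Pi_n$ are uniformly bounded finite rank operators.

The identity $S_nv+(I-S_n)v=v$ shows that $\Pi_n^2=\Pi_n$. The relations $S_mS_n=S_n$, $Q_mS_n=0$ and $S_n(I-S_m)=0$ show that $\Pi_m\Pi_n=\Pi_n\Pi_m=\Pi_n$ for $n<m$. If $y\in S_kY$ and $g_i=0$ for $i>k$, then $\Pi_n$ fixes $(y,(g_i))$ for $n>k$. Such vectors are dense, so the $\Pi_n$ are the partial sum projections of an FDD. ∎

**Theorem 2.6.** *Let $Y$ be a separable reflexive asymptotic-$\ell_p$ space with the approximation property. If $X$ is isomorphic to $\ell_p(X)$ and $Y^*$ is crudely finitely representable in $X^*$, then $Y$ is a uniform quotient of $X$.*

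*Proof.* The space $\widehat Y=Y\oplus(\sum G_n)_p$ of Lemma 2.5 is reflexive and asymptotic-$\ell_p$, and it has an FDD. Its dual is crudely finitely representable in $\ell_q(X^*)$, which is isomorphic to $X^*$.

The duals of the initial spans $W_k$ of $\widehat Y$ embed uniformly into $\widehat Y^*$, hence into $X^*$. So the $W_k$ are linear quotients of $X$ with uniform constants. Consequently $\ell_p((\sum W_k)_p)$ is a linear quotient of $\ell_p(X)$, and so of $X$. Apply Theorem 2.4 and then project $\widehat Y$ onto $Y$. ∎

## 3. Asymptotic structure of nonlinear quotients

A mapping $f$ between Banach spaces is a *coarse quotient mapping* if there are $L\ge1$ and $\beta>0$ such that
$$\|f(x)-f(x')\|\le L\|x-x'\|+\beta\quad\text{for all }x,x', \tag{3.1}$$
and, for all $x$ and $y$, there is $h$ with
$$\|h\|\le L\|y\|+\beta,\qquad\|f(x+h)-f(x)-y\|\le\beta. \tag{3.2}$$
For Banach spaces this is equivalent to the definition in [Zha]. Uniform quotient mappings have these properties [BJLPS, Remark 3.3]. Replacing $f(x)$ by $f(sx)/s$, we can make $\beta$ as small as we wish without changing $L$.

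**Theorem 3.1.** *Every coarse quotient of a separable super-reflexive asymptotic-$\ell_p$ space is asymptotic-$\ell_p$.*

The proof rests on two lemmas about real valued functions. In each, it matters that the radius obtained is bounded below independently of the function and of the subspace or direction. We write $\sigma(t)$ for a function which depends only on the modulus of smoothness of $X$ and tends to zero with $t$.

**Lemma 3.2.** *Let $X$ be uniformly smooth, $L\ge1$ and $0<\epsilon\le1$. There are $r,\epsilon'\in(0,1/2]$ with the following property. Let $X_0$ be a closed subspace of $X$, let $0\le b\le L$, and let $G:X\to\mathbb R$ satisfy*
$$G(h)\le G(0)+b\operatorname{dist}(h,X_0)+\epsilon'\qquad(\|h\|\le1).$$
*Then there are $x\in X$ and $z^*\in X_0^\perp$ such that $\|z^*\|\le2b+\epsilon$ and*
$$G(x+h)\le G(x)+z^*(h)+\epsilon r\qquad(\|h\|\le r).$$

*Proof.* Put $d(h)=\operatorname{dist}(h,X_0)$ and $\varphi=d^2$. The modulus of smoothness does not increase under quotients, so
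$$\varphi(x+h)\le\varphi(x)+\varphi'(x)h+\sigma(r)r\qquad(\|x\|\le1,\ \|h\|\le r).$$
Here $\varphi'(x)\in X_0^\perp$ has norm $2d(x)$.

Let $\eta=\epsilon/6$ and $\lambda=2L^2/\eta$. Choose $r\le1/2$ with $\lambda\sigma(r)\le\epsilon/3$. Then choose $\epsilon'\le\min(\eta/8,\epsilon r/3)$ with $2\sqrt{\lambda\epsilon'}\le\epsilon$.

The function
$$\Psi(h)=G(h)-G(0)-\lambda\varphi(h)-\eta\|h\|^2$$
is bounded above on the unit ball and vanishes at $0$. Pick $x$ in that ball with $\Psi(x)\ge\max(0,\sup\Psi-\epsilon')$. Then
$$\lambda d(x)^2+\eta\|x\|^2\le b\,d(x)+\epsilon'.$$
It follows that $\eta\|x\|^2\le L^2/(4\lambda)+\epsilon'\le\eta/4$, so $\|x\|\le1/2$. It also follows that $\lambda d(x)\le b+\sqrt{\lambda\epsilon'}$.

Thus $z^*=\lambda\varphi'(x)$ has norm at most $2b+\epsilon$. For $\|h\|\le r$, the inequality $\Psi(x+h)\le\Psi(x)+\epsilon'$ gives
$$G(x+h)-G(x)\le z^*(h)+\lambda\sigma(r)r+2\eta r+\epsilon'\le z^*(h)+\epsilon r.\qquad∎$$

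The second lemma adds a mean value estimate to the scalar case of [BJLPS, Theorem 2.3]. The middle part of its proof is their argument.

**Lemma 3.3.** *Let $X$ be uniformly smooth, $L\ge1$ and $0<\epsilon\le1/2$. There is $r>0$ with the following property. If $F:X\to\mathbb R$ is $L$-Lipschitz, $x_0\in X$ and $\|v\|\le1$, then there are $x\in X$, $\rho\in[r,1]$ and $x^*\in X^*$ such that*
$$x^*(v)\ge F(x_0+v)-F(x_0)-\epsilon$$
*and*
$$|F(x+h)-F(x)-x^*(h)|\le\epsilon\rho\qquad(\|h\|\le\rho).$$

*Proof.* Put $\alpha=F(x_0+v)-F(x_0)$ and $M=4L/\epsilon$. Give $X\oplus\mathbb R$ the norm $|(h,s)|=(M^2\|h\|^2+s^2)^{1/2}$. Its modulus of smoothness does not depend on $M$. The function
$$G(h,s)=F(h+sv)+2Ls$$
is $4L$-Lipschitz for this norm. Let $\Lambda(t)$ be the supremum of its difference quotients over pairs at distance at least $t$. Then $\alpha+2L\le\Lambda(t)\le4L$ for $t\le1$.

Choose $\delta\le1/2$ and then $\theta\le1$ so that
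$$4M\big(3\theta/\delta+5L\sigma(\delta)\big)\le\epsilon/2.$$
For some $t=4^{-i}$ with $0\le i\le\lceil4L/\theta\rceil$ we have $\Lambda(t/4)\le\Lambda(t)+\theta$. Write $\Lambda=\Lambda(t)$. By subdividing a nearly extremal segment, we find $m$ and $z$ such that $d=|z|\in[t/2,t]$ and
$$G(m+z)-G(m-z)\ge2d(\Lambda-\theta).$$

Let $e^*$ be the norming functional of $z$. If $|w|\le\delta d$, then
$$t/4\le|z\pm w|\le d\pm e^*(w)+\sigma(\delta)\delta d.$$
We also have
$$G(m+z)-(\Lambda+\theta)|z-w|\le G(m+w)\le G(m-z)+(\Lambda+\theta)|z+w|.$$
Hence $G(m+w)-\Lambda e^*(w)$ is within $(3\theta+5L\sigma(\delta)\delta)d$ of the mean of $G(m+z)$ and $G(m-z)$. With $\rho=\delta d/(2M)$, this gives
$$|G(m+w)-G(m)-\Lambda e^*(w)|\le\epsilon\rho/2\qquad(|w|\le2M\rho). \tag{3.3}$$

Write $m=(h_0,s_0)$, $x=h_0+s_0v$ and $\Lambda e^*=(x^*,\gamma)$, so that $\Lambda^2=\gamma^2+\|x^*\|^2/M^2$. Taking $w=(h,0)$ in (3.3) gives the required approximation, and also $\|x^*\|\le L+\epsilon/2$. Taking $w=(-\rho v,\rho)$ gives $|\gamma-x^*(v)-2L|\le\epsilon/2$. In particular $\gamma>0$. Therefore
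$$\gamma\ge\Lambda-\|x^*\|/M\ge\alpha+2L-\epsilon/2,$$
and $x^*(v)\ge\alpha-\epsilon$. Finally, $\rho$ is bounded below in terms of $\delta$, $\theta$, $L$ and $M$. ∎

*Proof of Theorem 3.1.* Let $f:X\to Y$ satisfy (3.1) and (3.2). We renorm $X$ to be uniformly smooth. Let $K\ge1$ be an asymptotic constant for both $X$ and $X^*$. The space $Y$ is separable, and it is reflexive by the theorem of [BJLPS] and [Zha] quoted in the introduction. So it suffices to show that $Y^*$ is asymptotic-$\ell_q$.

Fix $n$ and nonzero scalars $a_1,\dots,a_n$ with $\sum|a_i|^q=1$. We show that S can force each of the inequalities
$$\frac1{12KL^2}\le\Big\|\sum_{i=1}^na_iy_i^*\Big\|\le16KL^2. \tag{3.4}$$
This is enough. By intersecting subspaces, S can follow finitely many strategies at once, and so can handle a fine net of coefficient vectors.

If S cannot force one of the inequalities, then V has a strategy for violating it, since the game has finite length. At any position, V's answers to the annihilators of longer and longer initial parts of a dense sequence in $Y$ form a normalized weakly null sequence.

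It therefore suffices to prove the following, for each inequality separately. Suppose that at each stage $i$ we are offered a normalized weakly null sequence $(\phi_k)$ in $Y^*$, depending on our earlier choices. Then we can select $y_i^*$ from it so that the inequality holds at the end.

We may assume that $a_i>0$. We write $F_i=\sum_{l\le i}a_l\,y_l^*\circ f$, with $F_0=0$.

**The upper estimate.** Put $\epsilon_n=1/n$. Working backwards, let $r_i,\epsilon_i'$ be given by Lemma 3.2 for $\epsilon_i$, and put $\epsilon_{i-1}=\min(\epsilon_i,\epsilon_i'/2)$. Let $\rho_0=1$ and $\rho_i=r_i\rho_{i-1}$. Rescale $f$ so that $\beta\le\rho_n/(4L)$ and $(L+2)\beta\le\epsilon_i'\rho_{i-1}/2$ for all $i$.

We choose $y_i^*$, $x_i\in X$ and $z_i^*\in X^*$ so that $\|z_i^*\|\le2La_i+\epsilon_i$ and
$$F_i(x_i+h)\le F_i(x_i)+\sum_{l\le i}z_l^*(h)+\epsilon_i\rho_i\qquad(\|h\|\le\rho_i). \tag{3.5}$$
In addition, $z_i^*$ will lie in the subspace which the strategy of S in $X^*$ prescribes after the normalizations of $z_1^*,\dots,z_{i-1}^*$. If one of these is zero, we use any admissible unit vector in its place.

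Start with $x_0=0$. At stage $i$, write $x=x_{i-1}$ and $\rho=\rho_{i-1}$. The prescribed subspace is $X_0^\perp$ for some finite dimensional $X_0\subset X$. Take a finite $\beta$-net in the ball of radius $2\rho$ of $X_0$. For large $k$ we have $|\phi_k(f(x+u)-f(x))|\le\beta$ for all $u$ in the net. Let $y_i^*$ be such a $\phi_k$. By (3.1),
$$y_i^*\big(f(x+h)-f(x)\big)\le L\operatorname{dist}(h,X_0)+(L+2)\beta\qquad(\|h\|\le\rho).$$
Combined with (3.5) at stage $i-1$, this shows that
$$G(h)=\rho^{-1}F_i(x+\rho h)-\sum_{l<i}z_l^*(h)$$
satisfies the hypothesis of Lemma 3.2 with $b=La_i$. The lemma gives (3.5) at stage $i$.

At the end, $\|\sum z_i^*\|\le K(2L+1)$. Put $y^*=\sum a_iy_i^*$, and choose $y$ of norm $\rho_n/(2L)$ with $y^*(y)=\|y^*\|\,\|y\|$. Apply (3.2) at $x_n$. The resulting $h$ has norm at most $\rho_n$, so (3.5) gives
$$\|y^*\|\Big(\frac{\rho_n}{2L}-\beta\Big)\le\big(K(2L+1)+1\big)\rho_n.$$
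Hence $\|y^*\|\le16KL^2$.

**The lower estimate.** Put $b_i=a_i^{q-1}$, so that $\sum b_i^p=\sum a_ib_i=1$. Let $D=5nL$ and $\epsilon=1/(20nD)$. Let $r$ be given by Lemma 3.3 for $nL$ and $\epsilon$. Rescale $f$ so that $\beta$ is small compared with $n^{-2}(r/2)^n\min_ib_i$.

We choose $y_i^*$, points $x_i$, numbers $t_i\ge(r/2)^i$, and vectors $u_i$ with $\|u_i\|\le5L$. Each $u_i$ will lie in the subspace prescribed by the strategy of S in $X$. With $v_i=\sum_{l\le i}b_lu_l$, we require that
$$\alpha_i:=\frac{F_i(x_i+t_iv_i)-F_i(x_i)}{t_i}\ge\sum_{l\le i}a_lb_l-\frac i{2n}. \tag{3.6}$$

Start with $x_0=v_0=0$ and $t_0=1$. At stage $i$, the function
$$\widetilde F(x)=\inf_{x'}\big(F_{i-1}(x')+nL\|x-x'\|\big)$$
is $nL$-Lipschitz and satisfies $F_{i-1}-n\beta\le\widetilde F\le F_{i-1}$. Apply Lemma 3.3 to $\widetilde F(s\,\cdot)/s$ with $s=Dt_{i-1}$, in the direction $v_{i-1}/D$ from the point $x_{i-1}/s$. We obtain $x$, $x^*$ and $\rho\ge rDt_{i-1}$ such that
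$$x^*(v_{i-1})\ge\alpha_{i-1}-D\epsilon-n\beta/t_{i-1} \tag{3.7}$$
and
$$|F_{i-1}(x+h)-F_{i-1}(x)-x^*(h)|\le\epsilon\rho+n\beta\qquad(\|h\|\le\rho). \tag{3.8}$$

Put $t=t_i=\rho/(2D)$. Choose unit vectors $y_k\in Y$ with $\phi_k(y_k)=1$. By (3.2) there are $h_k$ with
$$\|h_k\|\le2Ltb_i,\qquad\|f(x+h_k)-f(x)-tb_iy_k\|\le\beta.$$
After passing to a subsequence, $h_k$ converges weakly to some $w$. There are then vectors $e_k\to0$ in norm such that
$$u^{(k)}=\frac{h_k-w-e_k}{tb_i}$$
belongs to the prescribed subspace. This sequence is weakly null, and $\|u^{(k)}\|\le5L$ for large $k$.

Set $x_i=x+w-tv_{i-1}$, which does not depend on $k$, and
$$x^{(k)}=x+h_k-e_k=x_i+t\,(v_{i-1}+b_iu^{(k)}).$$
For large $k$, both points are within $\rho$ of $x$. By (3.8), as $k\to\infty$,
$$F_{i-1}(x^{(k)})-F_{i-1}(x_i)\ge t\,x^*(v_{i-1})-4D\epsilon t-2n\beta-o(1).$$
Since $\phi_k(f(x)-f(x_i))\to0$, we also have
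$$\phi_k\big(f(x^{(k)})-f(x_i)\big)\ge tb_i-2\beta-o(1).$$
Take $y_i^*=\phi_k$ and $u_i=u^{(k)}$ for a large $k$. Since $5D\epsilon=1/(4n)$ and $\beta$ is small, these two estimates and (3.7) give (3.6).

At the end, $\alpha_n\ge1/2$ and $\|v_n\|\le5LK$. By (3.1),
$$\frac{t_n}2\le\Big\|\sum a_iy_i^*\Big\|\,(5KL^2t_n+\beta).$$
Since $\beta\le t_n$, the lower estimate in (3.4) follows. ∎

## 4. Classification of uniform quotients

We can now prove the two results announced in the introduction.

**Theorem 4.1.** *Let $X$ be super-reflexive and isomorphic to $\ell_p(X)$. For a separable asymptotic-$\ell_p$ space $Y$ with the approximation property, the following are equivalent.*

(i) *$Y$ is a uniform quotient of $X$.*

(ii) *$Y$ is a coarse quotient of $X$.*

(iii) *$Y^*$ is crudely finitely representable in $X^*$.*

*Proof.* Every uniform quotient mapping is a coarse quotient mapping, so (i) implies (ii). The implication from (ii) to (iii) is the theorem of [BJLPS] and [Zha]. If (iii) holds, then $Y$ is reflexive, and Theorem 2.6 gives (i). ∎

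**Theorem 4.2.** *Let $X=(\sum G_n)_p$ be super-reflexive, where the $G_n$ are finite dimensional and each occurs infinitely often. For a Banach space $Y$ with the approximation property, the following are equivalent.*

(i) *$Y$ is a uniform quotient of $X$.*

(ii) *$Y$ is a coarse quotient of $X$.*

(iii) *$Y$ is a separable asymptotic-$\ell_p$ space and $Y^*$ is crudely finitely representable in $X^*$.*

*Proof.* The space $X$ is separable, asymptotic-$\ell_p$ and isometric to $\ell_p(X)$. By Theorem 3.1, its coarse quotients are separable asymptotic-$\ell_p$ spaces. Now apply Theorem 4.1. ∎

Neither half of (iii) implies the other. For $p\ne2$, the dual of $L_p$ is finitely representable in $\ell_p^*$, but $L_p$ is not asymptotic-$\ell_p$. On the other hand, $(\sum\ell_3^n)_2$ is asymptotic-$\ell_2$, but its dual is not crudely finitely representable in $\ell_2$.

Allowing $X$ to vary, we get a nonlinear description of the asymptotic-$\ell_p$ spaces themselves.

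**Corollary 4.3.** *A separable Banach space $Y$ with the approximation property is super-reflexive and asymptotic-$\ell_p$ if and only if it is a uniform quotient of a super-reflexive $\ell_p$-sum of finite dimensional spaces.*

*Proof.* The "if" part follows from Theorem 3.1 and [BJLPS, Theorem 3.5].

Conversely, let $(E_n)$ list, each infinitely often, the terms of an increasing sequence of finite dimensional subspaces with dense union in $Y^*$. Put $X=(\sum E_n^*)_p$. Then $X^*$ is a subspace of $\ell_q(Y^*)$, so $X$ is super-reflexive. Moreover, $Y^*$ is finitely representable in $X^*$. Apply Theorem 4.2. ∎

If the domain is not required to be super-reflexive, one space serves for all targets, and the approximation property is not needed.

**Corollary 4.4.** *Every separable reflexive asymptotic-$\ell_p$ space is a uniform quotient of $(\sum_n\ell_1^n)_p$.*

*Proof.* Odell, Schlumprecht and Zsák [OSZ] proved that such a space is a linear quotient of a reflexive asymptotic-$\ell_p$ space with an FDD. Each initial span $W_k$ of the latter space is $2$-isomorphic to a quotient of $\ell_1^n$ for all large $n$. Hence $\ell_p((\sum W_k)_p)$ is a linear quotient of $(\sum\ell_1^n)_p$, and Theorem 2.4 applies. ∎

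These quotients can be very far from linear ones. Every infinite dimensional linear quotient of an $\ell_p$-sum of finite dimensional spaces contains a complemented copy of $\ell_p$. Corollary 4.3 applies to the $p$-convexified Tsirelson space [FJ], which contains no copy of $\ell_p$. Corollary 4.4 applies to the asymptotic-$\ell_p$ spaces of Deliyanni and Manoussakis [DM], which are hereditarily indecomposable.

**Remark 4.5.** For $X=\ell_p$ the description reduces to the linear one, with no approximation hypothesis. For $p\le2$ this is in [BJLPS], [LR] and [Zha].

For $p>2$, a coarse quotient $Y$ of $\ell_p$ is a linear quotient of $L_p$ [Zha], and it is asymptotic-$\ell_p$ by Theorem 3.1. By a diagonal argument, every normalized weakly null sequence in $Y$ has a subsequence $(y_i)$ in which any $2^k$ terms beyond the $k$-th satisfy an upper $\ell_p$ estimate with a fixed constant. Hence $\|\sum_{i\le N}y_i\|\le\lambda N^{1/p}$ for all $N$, where $\lambda$ depends only on $Y$. Johnson [Joh2] proved that a quotient of $L_p$ with this property is isomorphic to a linear quotient of $\ell_p$.

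We do not know whether the approximation property can be omitted from Theorems 4.1 and 4.2, or which of the spaces obtained here are Lipschitz quotients of $X$. Our results also do not classify the uniform quotients of an arbitrary super-reflexive space. The construction in section 2 depends on having the same exponent in the upper and lower estimates (2.1), and the case of several asymptotic exponents remains open.
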